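\documentclass[10pt,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}^3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title[Finite-energy non-uniqueness for the Oldroyd-type model]{Finite-energy non-uniqueness for the compressible 3D Oldroyd-type model: sharp thresholds for the viscosity and the velocity}
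\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the three-dimensional compressible Oldroyd-type model with viscosity $(-\Delta)^\alpha$. For $1\le\alpha<7/4$ and any smooth pressure law, every smooth nondegenerate datum admits a continuum of weak solutions in the energy class. Their density is smooth and their velocity belongs to $C_tW^{s,p}_x$ for all $s<1+2/p$, so it is almost Lipschitz. Arbitrarily close to every such datum there is a datum with a continuum of solutions satisfying the energy inequality. This includes the classical viscosity $\alpha=1$.

Up to endpoints, both thresholds are optimal among finite-energy solutions with smooth density: energy equality and weak--strong uniqueness hold if $\alpha>7/4$, or if $u\in L^2_tW^{s,p}_x$ with $s>1+2/p$. Outside the energy class, non-uniqueness persists for all $\alpha<2$. The recent theorem of Li, Qu, Zeng and Zhang covers $\alpha<3/2$, in supercritical spaces and without an energy bound.

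\smallskip
\noindent Keywords. Compressible Oldroyd-type model; Leray--Hopf solutions; Non-uniqueness; Convex integration; Monotone maps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main results}
\subsection{Background}
On $\T=\R^3/(2\pi\mathbb Z)^3$ we consider a Hookean viscoelastic fluid with density $\rho>0$, velocity $u$ and deformation gradient $F=(F^1,F^2,F^3)$:
\begin{equation}\label{sys}
\left\{\begin{aligned}
&\partial_t\rho+\dv(\rho u)=0,\\
&\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\cL u=\dv\tau,\qquad \tau:=\rho FF^{\rm T},\\
&\partial_t(\rho F^i)+\dv(\rho F^i\otimes u-u\otimes\rho F^i)=0,\\
&\dv(\rho F^i)=0,\qquad i=1,2,3.
\end{aligned}\right.
\end{equation}
Here $P\in C^2(0,\infty)$, and $\cL u=\nu(-\Delta)^\alpha u-\nu'\nabla\dv u$ with $\nu>0$, $\nu'\ge0$ and $\alpha\ge1$. In the variables $m=\rho u$, $\mathcal N=\rho F$ this is the compressible Oldroyd-type model of \cite{LQZZ26}. If $\rho H'-H=P$, smooth solutions satisfy
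\begin{equation}\label{energy}
E(t_2)+\int_{t_1}^{t_2}\!\!\int_{\T}\cL u\cdot u\,dx\,dt=E(t_1),\qquad
E:=\int_{\T}\tfrac12\rho|u|^2+\tfrac12\rho|F|^2+H(\rho)\,dx .
\end{equation}

For $\alpha=1$, global strong solutions near equilibrium were obtained by Hu--Wang \cite{HW} and Qian--Zhang \cite{QZ}, after the incompressible theory of Lin--Liu--Zhang \cite{LLZ}. For the incompressible model, Hu--Lin \cite{HL} constructed two-dimensional weak solutions near equilibrium, Hu--Wu \cite{HWu} proved weak--strong uniqueness under the energy inequality, and Tan--Wu \cite{TW} gave criteria for energy equality.

Convex integration was brought to fluid dynamics by De Lellis--Sz\'ekelyhidi \cite{DS09,DS10} and to the Navier--Stokes equations by Buckmaster--Vicol \cite{BV}. With temporal intermittency it reaches the endpoints of the Ladyzhenskaya--Prodi--Serrin scale treated in \cite{CL,LQZZ24}, and the exponents $\alpha<2$ \cite{LQZZ24}. Chen--Liu \cite{ChL} applied it to hypo-viscous incompressible elastodynamics. For the compressible Navier--Stokes equations, non-uniqueness was proved for $\alpha<1$ in \cite{LQZZ22} and, without an energy bound, for $\alpha=1$ by Huang--Zhou \cite{HZ}. By an instability argument, Do--Khai \cite{DK} found distinct finite-energy solutions of those equations from data that are singular along a curve.

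The work closest to ours is that of Li--Qu--Zeng--Zhang \cite{LQZZ26}. For $1\le\alpha<3/2$ they prove an approximation theorem for weak solutions of \eqref{sys} with $m,\mathcal N\in H^{\beta}_{t,x}\cap L^\gamma_tW^{s,p}_x$, where $\beta>0$ is small, $s<3/2$ and
\begin{equation}\label{rangeA}
1\le p,\gamma<\infty,\qquad 0\le s<\frac{2\alpha}{\gamma}+\frac{2\alpha-2}{p}+1-2\alpha .
\end{equation}
They deduce that the datum $(1,0,\Id)$ has infinitely many solutions. The spaces \eqref{rangeA} are supercritical and do not control the terms in \eqref{energy}. We ask whether uniqueness already fails in the energy class, and how much viscosity, or how much regularity of $u$, is needed to restore it.

\subsection{Main results}
\begin{defn}[Weak solutions]
A \emph{weak solution} on $[0,T]$ is a triple with $\rho,\rho^{-1}\in L^\infty_{t,x}$ and $u,F\in L^2_{t,x}$ that satisfies \eqref{sys} and the initial conditions against test functions in $C^\infty_c([0,T)\times\T)$. It has \emph{finite energy} if $u,F\in L^\infty_tL^2_x$ and $u\in L^2_tH^\alpha_x$; we then take $\rho,\rho u,\rho F$ weakly continuous in time. It is a \emph{Leray--Hopf solution} if, in addition, \eqref{energy} holds with ``$\le$'' for all $0\le t_1\le t_2\le T$.
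\end{defn}

A \emph{smooth datum} is a smooth triple $(\rho_0,u_0,F_0)$ with $\rho_0>0$, $\det F_0\ne0$ and $\dv(\rho_0F_0^i)=0$. A \emph{motion} is a smooth triple on $[0,T]\times\T$, with $\rho>0$, $\det F\neq0$ and $\int\rho u\,dx$ constant, that solves every equation in \eqref{sys} except possibly the second. Its \emph{residual} is the mean-free field
\[
\cE:=\partial_t(\rho u)+\dv(\rho u\otimes u)+\nabla P(\rho)+\cL u-\dv\tau .
\]
Set $\mathcal S:=\{(s,p):1\le p\le\infty,\ 0\le s<1+2/p\}$. Our main theorem turns any motion into a solution by an almost Lipschitz, arbitrarily small change of its velocity.

\begin{thm}\label{main}
Let $1\le\alpha<7/4$. Let $(\rho,\tilde u,\tilde F)$ be a motion with residual $\cE$, and let $\delta\in C([0,T])$ satisfy $\delta(t)\ge50\|\cE(t)\|_{L^1}$. For every $\varepsilon>0$ and $(s_0,p_0)\in\mathcal S$ there is a finite-energy weak solution $(\rho,u,F)$, with the same density, such that:
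\begin{enumerate}
\item[(i)] Regularity: $u\in C_tW^{s,p}_x$ for all $(s,p)\in\mathcal S$, $u\in C^1_tL^2_x$, and $F\in C_tL^2_x$.
\item[(ii)] Approximation: $\|u-\tilde u\|_{C_tW^{s_0,p_0}_x}+\|u-\tilde u\|_{C^1_tL^2_x}+\|F-\tilde F\|_{C_tL^1_x}\le\varepsilon$.
\item[(iii)] Prescribed elastic energy: $\int\rho|F|^2dx=\int\rho|\tilde F|^2dx+\delta(t)$ for all $t$.
\item[(iv)] Temporal support: $(u,F)(t)=(\tilde u,\tilde F)(t)$ whenever $\delta(t)=0$.
\item[(v)] Physical constraints: if $\rho\det\tilde F=1$ and the rows of $\tilde F^{-1}$ are curl-free, the same is true of $F$ at every time.
\end{enumerate}
\end{thm}

For the Cauchy problem this has the following consequences.

\begin{thm}[Non-uniqueness]\label{nonuniq}
Let $1\le\alpha<7/4$, and let $(\rho_0,u_0,F_0)$ be a smooth datum such that $P(\rho_0)$ is smooth.
\begin{enumerate}
\item[(i)] For every $T>0$ this datum has a continuum of finite-energy weak solutions on $[0,T]$.
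\item[(ii)] For every $\varepsilon>0$ there are $T>0$ and a datum $(\rho_0,u_0',F_0')$, with $\|u_0'-u_0\|_{L^2}+\|F_0'-F_0\|_{L^2}\le\varepsilon$, that has a continuum of Leray--Hopf solutions on $[0,T]$. Any $T$ such that $(\rho_0,u_0,F_0)$ has a smooth solution on $[0,T]$ is allowed.
\end{enumerate}
All these solutions have smooth density and the regularity in Theorem~\ref{main}(i).
\end{thm}

The numbers $7/4$ and $1+2/p$ cannot be increased.

\begin{thm}[Rigidity]\label{rigid}
Let $\alpha\ge1$, and let $(\rho,u,F)$ be a finite-energy weak solution with $\rho\in C^\infty([0,T]\times\T)$. Assume one of the following:
\begin{enumerate}
\item[(a)] $u\in L^2_tW^{s,p}_x$ for some $1\le p\le\infty$ and $s>1+2/p$;
\item[(b)] $\alpha>7/4$ and $u(0)\in H^{1/2}$.
\end{enumerate}
Then \eqref{energy} holds for all $0\le t_1\le t_2\le T$, and $(\rho,u,F)$ coincides with any smooth solution that has the same datum.
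\end{thm}

Without the requirement of finite energy, one can go further in $\alpha$.

\begin{thm}[Stronger viscosity]\label{beyond}
Let $7/4\le\alpha<2$, and let $(s,p,\gamma)$ satisfy \eqref{rangeA}. For every motion $(\tilde\rho,\tilde u,\tilde F)$ and $\varepsilon>0$ there is a weak solution with the same initial datum and
\[
\|\rho-\tilde\rho\|_{C_tC^3_x}+\|u-\tilde u\|_{L^\gamma_tW^{s,p}_x}+\|F-\tilde F\|_{L^1_{t,x}}\le\varepsilon .
\]
Every smooth datum has infinitely many weak solutions with $\rho u\in L^\gamma_tW^{s,p}_x$.
\end{thm}

\noindent\textbf{Comments on main results.}

(i) \textbf{Comparison with \cite{LQZZ26}.} The range of $\alpha$ grows from $[1,3/2)$ to $[1,2)$. For $\alpha<7/4$ the solutions have finite energy and can satisfy the energy inequality. Condition \eqref{rangeA} implies $s<1+2/p$, so each of these solutions has its momentum in all the spaces \eqref{rangeA} at once. Its velocity is bounded, and so meets every Ladyzhenskaya--Prodi--Serrin condition.

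(ii) \textbf{The deformation gradient.} In two respects our statements do not contain those of \cite{LQZZ26}, and both differences are forced in Theorem~\ref{main}. First, $\tilde F$ must be transported by $\tilde u$, because the third equation of \eqref{sys} passes to the limit $\varepsilon\to0$. Second, $F$ belongs to $C_tL^2_x$, but we claim no Sobolev regularity for it. A solution in Theorem~\ref{main} that violates \eqref{energy} cannot have $F\in L^1_tL^r_x$ for any $r>2$; see the end of Section~\ref{s:rigid}.

(iii) \textbf{Leray--Hopf solutions.} We know of no earlier non-uniqueness result under the energy inequality for \eqref{sys} with invertible $F$. The solutions built from the rest state $(1,0,\Id)$ have $\rho\equiv1$. They solve the incompressible model with constant pressure, so Leray--Hopf solutions of that model are also non-unique.

(iv) \textbf{What remains open.} We do not settle the endpoints $\alpha=7/4$ and $s=1+2/p$, rigidity for rough densities, or the case $\alpha\ge2$ outside the energy class.

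\medskip
\noindent\textbf{New methods.} As in \cite{LQZZ26}, we use the fact that the elastic stress enters with the opposite sign to the convective stress. Here, however, the elastic stress alone absorbs the residual. We rearrange the fluid inside rows of small balls of radius $L$. In each ball a few twists amplify $F$ in a tiny core, and a uniaxial flow then draws the core into a needle. The needles form a string under tension, while the velocity gradient is only $L^{-\vartheta}$, with $\vartheta$ as small as we wish.

Strings can only pull, and the pressure cannot make up for this because $\rho$ determines it. We therefore measure the residual by the least trace of a positive tensor that represents it. By duality, this amounts to testing against monotone vector fields. The viscous force of a string has $L^1$ norm about $L^{3-2\alpha}$, which would give only $\alpha<3/2$. But the normal component of the curl of a monotone field is square integrable on every plane. This gains a factor $L^{1/2}$ and gives $\alpha<7/4$. A related quadratic inequality for positive tensors proves rigidity above $7/4$.

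Several ingredients have precedents. Perturbing by volume-preserving diffeomorphisms, so that a frozen-in field is transported exactly, was used for ideal MHD by Enciso--Pe\~nafiel-Tom\'as--Peralta-Salas \cite{EPP} and Giardi--Sz\'ekelyhidi \cite{GS}. Positive majorants of small trace are the key to \cite{HZ}. Lemma~\ref{dual} is a periodic variant of a theorem of Cavalletti--Westdickenberg \cite{CW}, and Lemma~\ref{mono} belongs to the theory of monotone maps \cite{AA}. Alternating shears and twists are classical in dynamo theory \cite{CG}. The two-stage construction of data in Theorem~\ref{nonuniq}(ii) follows \cite{DS10}, and the temporal intermittency in Theorem~\ref{beyond} follows \cite{CL,LQZZ24,LQZZ22}. Lemma~\ref{bilinear} is in the spirit of compensated integrability \cite{Serre} and of interaction Morawetz estimates \cite{CGT}.

\medskip
\noindent\textbf{Organization.} Section~\ref{s2} sets up the iteration and reduces it to one perturbation statement. The perturbation is built in Section~\ref{s3} and estimated in Section~\ref{s4}. Section~\ref{s5} proves the four theorems. The appendix proves the inequality for positive tensors.

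\medskip
\noindent\textbf{Notations.} We use $(\nabla u)_{ij}=\partial_ju_i$, $(\dv A)_i=\partial_jA_{ij}$ and $A(k,k)=k\cdot Ak$. The bracket $\langle\cdot,\cdot\rangle$ is the $L^2(\T)$ pairing, and integrals without a domain are over $\T$. Inequalities between symmetric matrices are understood as quadratic forms. The norm $|F|$ is the Frobenius norm, except that Lipschitz constants of maps are measured in the operator norm. For non-integer $s$, $W^{s,\infty}=C^s$.

\section{Main iteration and duality}\label{s2}
\subsection{Lagrangian description}
Given a motion, let $\bar\rho$ be the mean of $\rho$. By Moser's theorem \cite{Moser}, two smooth positive volume forms on $\T$ of equal mass are related by a diffeomorphism. Hence there is a diffeomorphism $X_0$ with $\rho(0,X_0)\det\nabla X_0=\bar\rho$. Let $X=X_t(z)$ solve $\partial_tX=u(t,X)$, starting from $X_0$. Then
\begin{equation}\label{lag}
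\rho(t,X)=\frac{\bar\rho}{\det\nabla X},\qquad u(t,X)=\partial_tX,\qquad F(t,X)=\nabla X\,G(z).
\end{equation}
The matrix $G$ is invertible and independent of time, and its columns are divergence-free by the Piola identity. Conversely, \eqref{lag} defines a motion from any smooth family of orientation-preserving diffeomorphisms for which $\int\partial_tX\,dz$ is constant. Our iterations change only $X$. In particular the constant $\Lambda$ in
\begin{equation}\label{Lambda}
\Lambda^{-1}\Id\le\bar\rho\,GG^{\rm T}\le\Lambda\,\Id
\end{equation}
is the same at all steps.

\subsection{Monotone test fields}
Write $\mu_\psi:=\Id+\sym\nabla\psi$, and define
\[
\cK:=\Big\{\psi\in C^\infty(\T;\R^3):\int\psi=0,\ \mu_\psi\ge0\Big\},\qquad \cK_0:=\cK\cap(-\cK).
\]
For a vector field $f$ put
\[
\|f\|_*:=\sup_{\psi\in\cK}\langle f,\psi\rangle,\qquad
\|f\|_\sharp:=\sup_{\psi\in\cK}|\langle f,\psi\rangle|,\qquad
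\|f\|_\flat:=\sup_{\psi\in\cK_0}\langle f,\psi\rangle .
\]
Then $0\le\|f\|_\flat\le\|f\|_*\le\|f\|_\sharp$. Mean-free fields with $\|f\|_\flat\to0$ tend to zero as distributions. For every symmetric tensor $\Sigma$,
\begin{equation}\label{pair}
\langle\dv\Sigma,\psi\rangle=\int\tr\Sigma-\langle\Sigma,\mu_\psi\rangle .
\end{equation}
Given a motion, we pull test fields back by $\tilde\psi:=\nabla X^{\rm T}\psi(X)$ and $\tilde\mu_\psi:=\nabla X^{\rm T}\mu_\psi(X)\nabla X$. The chain rule gives
\begin{equation}\label{pull}
\tilde\mu_\psi=\sym\nabla\tilde\psi+\nabla X^{\rm T}\nabla X-\psi_l(X)\nabla^2X_l .
\end{equation}

\begin{lem}\label{mono}
The following hold uniformly for $\psi\in\cK$ and $t\in[0,T]$. The constants in (c) and (d) depend on the motion.
\begin{enumerate}
\item[(a)] $\|\psi\|_{L^\infty}\le49$. Hence $\|f\|_\sharp\le49\|f\|_{L^1}$.
\item[(b)] $\int\osc_{B(x,d)}\psi\,dx\lesssim\sqrt d$ for $d\le1$. If $\psi\in\cK_0$, then $\osc_{B(x,d)}\psi\lesssim\sqrt d$ for every $x$.
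\item[(c)] $\int_\Gamma\tilde\mu_\psi(k,k)\lesssim1$ for every segment $\Gamma$ of length at most $1$ with unit direction $k$.
\item[(d)] $\int_\Pi|k\cdot\curl\tilde\psi|^2\lesssim1$ for every flat unit disc $\Pi$ with unit normal $k$.
\end{enumerate}
\end{lem}
\begin{proof}
Lift $\psi$ to $\R^3$. Then
\begin{equation}\label{monot}
(\psi(x)-\psi(y))\cdot(x-y)\ge-|x-y|^2 .
\end{equation}

(a) Let $|\psi|$ attain its maximum $M>0$ at $y$, and put $r=\sqrt3\pi$. Average \eqref{monot} over $x\in y+2r\psi(y)/M+[-\pi,\pi]^3$. As $\psi$ is mean-free, we get $2rM\le rM+9r^2$. Thus $M\le9r<49$.

(b) Let $h=\sqrt d$, and apply \eqref{monot} to the points $x\pm he_i$ and $y\in B(x,d)$. By (a),
\[
\osc_{B(x,d)}\psi_i\le\psi_i(x+he_i)-\psi_i(x-he_i)+C\sqrt d .
\]
The difference on the right has integral zero. It is at most $2h$ if $\psi\in\cK_0$.

(c) Integrate \eqref{pull} along $\Gamma$ and use (a).

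(d) By \eqref{pull} and (a), $|\tilde\psi|\le C$ and $\sym\nabla\tilde\psi\ge-C\,\Id$. Put the origin at the centre of $\Pi$. On the plane of $\Pi$, let $\phi$ be the tangential part of $\tilde\psi+Cz$, and let $\omega=\partial_1\phi_2-\partial_2\phi_1=k\cdot\curl\tilde\psi$. Since $\sym\nabla\phi\ge0$,
\[
\det\nabla\phi=\det\sym\nabla\phi+\tfrac14\omega^2\ge\tfrac14\omega^2,\qquad|\nabla\phi|\le\dv\phi+|\omega| .
\]
Take a cutoff $\chi\ge0$ equal to $1$ on $\Pi$. Using $\det\nabla\phi=\partial_1(\phi_1\partial_2\phi_2)-\partial_2(\phi_1\partial_1\phi_2)$ and integrating by parts in the plane, we find
\[
\int_{\R^2}\chi^2\omega^2\lesssim\int_{\R^2}\chi|\nabla\phi|\le\int_{\R^2}\chi\dv\phi+\int_{\R^2}\chi|\omega|\lesssim1+\Big(\int_{\R^2}\chi^2\omega^2\Big)^{1/2}.\qedhere
\]
\end{proof}

\begin{lem}[Duality]\label{dual}
Let $f\in C_tL^1_x$ be mean-free and let $\eta>0$. There are smooth positive definite tensors $\Sigma,\Sigma^+,\Sigma^-$ on $[0,T]\times\T$ such that, for all $t$,
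\begin{align*}
\|f-\dv\Sigma\|_{L^1}&\le\eta,&\int\tr\Sigma&\le\|f\|_*+\eta,\\
\|f-\dv(\Sigma^+-\Sigma^-)\|_{L^1}&\le\eta,&\int\tr(\Sigma^++\Sigma^-)&\le\|f\|_\flat+\eta .
\end{align*}
\end{lem}
\begin{proof}
Fix $t$ and $r>\|f\|_*$. Let $\mathcal C$ be the convex set of fields $\dv\Sigma$ with $\Sigma\ge0$ smooth and $\int\tr\Sigma\le r$. Suppose that $f$ is not in the $L^1$ closure of $\mathcal C$. By the Hahn--Banach theorem there is $\psi\in L^\infty$ with $\langle f,\psi\rangle>\sup_{\mathcal C}\langle\cdot,\psi\rangle=:\kappa r$, where $\kappa\geq0$. Then $\kappa\,\Id+\sym\nabla\psi\ge0$ as a distribution. For $\kappa'>\kappa$, the mollifications of $\psi/\kappa'$ lie in $\cK$ once their mean is removed. Hence $\langle f,\psi\rangle\le\kappa\|f\|_*$, a contradiction.

The same argument for differences of positive tensors produces fields in $\cK_0$, and gives the second assertion at a fixed time. To conclude, use a partition of unity in time and add a small multiple of $\Id$.
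\end{proof}

\subsection{Main iteration}
Let $1\le\alpha<2$. Call an even integer $n>0$ \emph{admissible} if $3/n<2-\alpha$ and, when $\alpha<7/4$, also $3/n<7/2-2\alpha$. In particular $n\ge4$. Put
\[
\|w\|_n:=\|w\|_{C_tC_x^{1-3/n}}+\|w\|_{C_tW_x^{3-3/n,1}}+\|\partial_tw\|_{C_tL^2_x}.
\]
By H\"older's inequality for Littlewood--Paley pieces, $\|w\|_n$ controls the $C_tW^{s,p}_x$ norm whenever $s<1+2/p-3/n$. In particular it controls the $C_tH^\alpha_x$ norm. The next statement is proved in Sections~\ref{s3} and~\ref{s4}.

\begin{pro}[Creation of tension]\label{tension}
For each admissible $n$ there is $c_n\in(0,1)$, depending only on $n$ and $\Lambda$, with the following property. Let $(\rho,u,F)$ be a motion. Let $J\subset U\subset[0,T]$, with $J$ compact and $U$ relatively open. Let $\Sigma$ be continuous and positive definite on $\overline U\times\T$, and let $\eta>0$. Then there is a motion $(\rho,u',F')$ with the same $\bar\rho$ and $G$, equal to $(\rho,u,F)$ outside a compact subset of $U$, such that for $t\in U$ and $\psi\in\cK$
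\begin{align}
&\langle\tau'-\tau,\mu_\psi\rangle\le\langle\Sigma,\mu_\psi\rangle+\eta,\label{Pa}\\
&\int\tr(\tau'-\tau)\ge c_n\mathbf 1_J(t)\int\tr\Sigma-\eta,\label{Pb}\\
&\|u'-u\|_n+\|F'-F\|_{C_tL^1_x}\le\eta.\label{Pc}
\end{align}
Moreover, the error $\cE_{\rm vel}:=\cE'-\cE+\dv(\tau'-\tau)$ satisfies, at all times,
\begin{equation}\label{Pd}
\|\cE_{\rm vel}\|_\flat\le\eta,\qquad\text{and}\qquad\|\cE_{\rm vel}\|_\sharp\le\eta\quad\text{if }\alpha<7/4 .
\end{equation}
\end{pro}

A \emph{subsolution} is a motion together with a continuous function $\delta\ge0$ such that $\|\cE(t)\|_*<\delta(t)$ where $\delta(t)>0$, and $\cE(t)=0$ where $\delta(t)=0$. The function $\delta$ is the amount of $\int\tr\tau$ that is still to be created.

\begin{thm}[Main iteration]\label{iter}
Let $\alpha<7/4$ and let $n$ be admissible. Let $(\rho,u,F,\delta)$ be a subsolution, let $J\subset U$ be as above with $\overline U\subset\{\delta>0\}$, and let $\eta>0$. There is a subsolution $(\rho,u',F',\delta')$ with the same $\bar\rho$ and $G$, unchanged outside $U$, that satisfies \eqref{Pc} and
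\[
\int\tr\tau'+\delta'=\int\tr\tau+\delta,\qquad0<\delta'\le\delta+\eta\ \text{ on }U,\qquad\delta'\le\Big(1-\frac{c_n}4\Big)\delta\ \text{ on }J .
\]
\end{thm}
\begin{proof}
Let $\theta=\min_{\overline U}(\delta-\|\cE\|_*)>0$. We may assume $\eta\le c_n\theta/200$. Apply Lemma~\ref{dual} to $\cE$, and add to $\Sigma$ a nonnegative time-dependent multiple of $\Id$, so that $\int\tr\Sigma=\delta-\theta/2\ge\delta/2$ on $\overline U$. Apply Proposition~\ref{tension} and put $\delta'=\delta-\int\tr(\tau'-\tau)$. The upper bounds on $\delta'$ follow from \eqref{Pb}. For $t\in U$ and $\psi\in\cK$, \eqref{pair}, \eqref{Pa} and \eqref{Pd} give
\begin{align*}
\langle\cE',\psi\rangle&=\langle\cE-\dv\Sigma+\cE_{\rm vel},\psi\rangle+\int\tr(\Sigma-\tau'+\tau)-\langle\Sigma-\tau'+\tau,\mu_\psi\rangle\\
&\le50\eta+(\delta'-\theta/2)+\eta .
\end{align*}
Hence $0\le\|\cE'\|_*<\delta'$ on $U$.
\end{proof}

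\section{Perturbations}\label{s3}
In this section and the next, the data of Proposition~\ref{tension} are fixed.

\subsection{Strings}
We first replace a fixed fraction of $\Sigma$ by finitely many strings. A \emph{string} consists of a closed segment $\Gamma_j$ in the $z$ variable, its unit direction $k_j$, a tension $a_j>0$, a closed time interval $I_j'$, and the concentric open interval $I_j$ of triple length. For $d_0>0$ put
\[
\ell_j(t,\psi):=\sup_{y\perp k_j,\ |y|\le d_0}\int_{\Gamma_j+y}\tilde\mu_\psi(k_j,k_j).
\]

\begin{lem}\label{strings}
There is an absolute constant $c_0>0$ with the following property. For every $\eta>0$ there are $d_0>0$ and finitely many strings, with pairwise disjoint segments of length at most $1$ and with $\overline{I_j}\cap[0,T]\subset U$, such that
\begin{align}
\sum_{j:\,t\in I_j}a_j\ell_j(t,\psi)&\le\langle\Sigma,\mu_\psi\rangle+\eta/2&&(t\in U,\ \psi\in\cK),\label{S1}\\
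\sum_{j:\,t\in I_j'}a_j\int_{\Gamma_j}|\nabla Xk_j|^2&\ge c_0\int\tr\Sigma&&(t\in J).\label{S2}
\end{align}
The $I_j'$ belong to one uniform partition of $[0,T]$.
\end{lem}
\begin{proof}
Put $S=(\det\nabla X)\nabla X^{-1}\Sigma(X)\nabla X^{-\rm T}$ and $g=\nabla X^{\rm T}\nabla X$. Then $\langle\Sigma,\mu_\psi\rangle=\int S:\tilde\mu_\psi\,dz$ and $\int\tr\Sigma=\int S:g\,dz$.

Divide $[0,T]$ into $N$ equal intervals $I'$, keep those that meet $J$, and let $I$ denote their open triples. Divide $\T$ into cubes $Q$ of side $h=2\pi/N$. For large $N$ we have $h\le1$ and $\overline I\cap[0,T]\subset U$, and any two values of $S$ on $I\times Q$ are within a factor $2$ as quadratic forms. The same holds for $g$.

At one point of $I'\times Q$ choose a unit vector $k$ such that $\nabla Xk$ is a leading eigenvector of $\Sigma(X)$. There is then $A>0$ with $A\,k\otimes k\le S$ and $A\,g(k,k)\ge\frac13S:g$ at that point. Each time lies in at most three intervals $I$, so
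\begin{equation}\label{dom}
\sum_{I,Q}\frac A6\mathbf 1_{I\times Q}\,k\otimes k\le S,\qquad A\min_{I'\times Q}g(k,k)\ge\frac1{24}\max_{I'\times Q}S:g .
\end{equation}

Inside $Q$ take a cube $Q'$ of side $h/2$ with an edge parallel to $k$. Cut it into square columns of width $d$ parallel to $k$. In each column take the middle half of an interior line as $\Gamma_j$, and set $a_j=Ad^2/6$. Choosing the segments one after another, we can make all of them disjoint. Take $d_0$ so small that the translates $\Gamma_j+y$ stay in their columns. For each pair $(I,Q)$ we have $\sum a_j|\Gamma_j|=Ah^3/96$, so \eqref{dom} gives \eqref{S2}.

Let $0\le\chi\le1$ be a smooth function of $k\cdot z$ that equals $1$ on the middle half of $Q'$ and vanishes near its two ends. Along a line of a column, integration by parts gives
\[
\int\chi\,\tilde\mu_\psi(k,k)=\int f_\psi,\qquad f_\psi:=\chi|\partial_kX|^2-\psi(X)\cdot\partial_k(\chi\,\partial_kX).
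\]
Compare the line through $\Gamma_j+y$ with every other line of its column, and average. This yields
\[
a_j\ell_j\le\frac A6\int_{\rm column}\Big(\tilde\mu_\psi(k,k)+\osc_{B(z,2d)}f_\psi\Big)dz .
\]
By Lemma~\ref{mono}(a),(b), the oscillation terms add up to at most $C\sqrt d$, with $C$ independent of $d$, $t$ and $\psi$. Taking $d$ small and using \eqref{dom} proves \eqref{S1}.
\end{proof}

The strings are now fixed. The only remaining parameter is a length $L\to0$. Until the end of Section~\ref{s4}, implicit constants may depend on the motion, $\Sigma$, $n$ and the strings, but not on $L$, $t$ or $\psi$.

\subsection{Building blocks}
\subsubsection{Twisting}
Let $\zeta(y)=\exp(-1/(1-|y|^2))$ in $B_1$ and $\zeta=0$ elsewhere. For $i=1,2$ put $\Omega_i=y_i\zeta$ and $V_i=\Omega_i\,e_i\times y$. The flow $\phi^i_\sigma$ of $V_i$ rotates $y$ about $e_i$ by the angle $\sigma\Omega_i(y)$. It preserves volume and the ball $B_1$. For $\sigma\ge1$ let
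\[
\Phi:=(\phi^2_\sigma\circ\phi^1_\sigma)^{n/2}.
\]

\begin{lem}\label{twist}
There is an absolute constant $C_1$ such that $\Phi$, and every map reached while its $n$ flows are being run, has Lipschitz constant at most $(C_1\sigma)^n$. There is $c_n'>0$ such that the first component of $\Phi$ satisfies $\int_{B_1}|\nabla\Phi_1|^2\ge c_n'(C_1\sigma)^{2n}$ for all large $\sigma$.
\end{lem}
\begin{proof}
The matrix $\nabla\phi^i_\sigma(y)$ is the sum of a rotation and $\sigma(e_i\times\phi^i_\sigma(y))\otimes\nabla\Omega_i(y)$. This gives the upper bound. We also have $\nabla\Omega_1\cdot(e_2\times y)=-\nabla\Omega_2\cdot(e_1\times y)=y_3\zeta$. If $y^{(l)}$ is the image of $y$ after $l$ flows, the chain rule therefore gives
\[
|\nabla\Phi_1(y)|=\sigma^n|\nabla\Omega_1(y)|\,|y^{(n)}_3|\prod_{l=1}^{n-1}\big|y_3^{(l)}\zeta(y^{(l)})\big|+O(\sigma^{n-1}).
\]
Each of the $n+1$ factors is a fixed function, nonzero almost everywhere in $B_1$, composed with a volume-preserving map of $B_1$. Hence all of them exceed a positive number, depending only on $n$, on a set of measure at least $|B_1|/2$.
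\end{proof}

\subsubsection{Stretching}
Fix $\chi\in C^\infty_c(B_1)$ with $\chi=1$ on $B_{1/2}$, and put
\[
V:=\curl(\chi\,y_1\,e_1\times y),\qquad D_\kappa:=\operatorname{diag}(\kappa,\kappa^{-1/2},\kappa^{-1/2}).
\]
Then $V=(2y_1,-y_2,-y_3)$ on $B_{1/2}$, and the potential of $V$ is orthogonal to $e_1$. For $\kappa\ge1$ let $h_\kappa$ be the flow of $V$ at time $\frac12\log\kappa$. It equals $D_\kappa$ on $B_{1/(2\kappa)}$. Its Lipschitz constant is at most $\kappa^{C_0}$, where $C_0=\frac12\|\nabla V\|_{L^\infty}$.

Fix an integer $\bar n\ge12C_0$. For a string of tension $a$ define
\begin{equation}\label{par}
K:=L^{-3/\bar n},\qquad R_i:=L(2K)^{i-\bar n}\quad(0\le i\le\bar n),\qquad M:=(C_1\sigma)^{2n}:=\frac{a}{\pi\Lambda K^{\bar n}R_0^2}.
\end{equation}
The last equation determines $\sigma$. Thus
\begin{equation}\label{sizes}
K^{\bar n}=L^{-3},\qquad K^{2C_0}\le L^{-1/2},\qquad R_0=2^{-\bar n}L^4,\qquad M\simeq L^{-5},\qquad\sigma\simeq L^{-5/(2n)}.
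\end{equation}

A \emph{block} is the following isotopy of $B_L$, starting from the identity. First run the $n$ twisting flows, rescaled from $B_1$ to $B_{R_0}$. Then, for $i=1,\dots,\bar n$ in turn, run $h_\kappa$ from $\kappa=1$ to $\kappa=K$, rescaled to $B_{R_i}$. We parametrize the isotopy smoothly by $[0,1]$, independently of $L$, so that it is stationary near the ends of each step.

\begin{lem}\label{block}
Let $\Psi$ be any map of this isotopy, and put $\cJ=\nabla\Psi\circ\Psi^{-1}$. There are numbers $1\le\kappa_i\le K^{\bar n-i}$ such that, almost everywhere in $B_L$,
\begin{equation}\label{JJ}
\cJ\cJ^{\rm T}\le MD_{\kappa_0}^2\mathbf 1_{D_{\kappa_0}B_{R_0}}+L^{-1/2}\sum_{i=1}^{\bar n}D_{\kappa_i}^2\mathbf 1_{D_{\kappa_i}B_{R_i}} .
\end{equation}
All these ellipsoids lie in $B_L$. The final map satisfies $\Psi(y)=R_0D_{K^{\bar n}}\Phi(y/R_0)$ on $B_{R_0}$.
\end{lem}
\begin{proof}
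The $i$-th stretching step preserves $B_{R_i}$, is the identity outside it, and is linear on $B_{R_{i-1}}$. So all steps up to the $i$-th preserve $B_{R_i}$, and the later ones act on this ball by one matrix $D_{\kappa_i}$. Here $\kappa_i=1$ if they have not begun. A point of $B_{R_i}\setminus B_{R_{i-1}}$ is not moved before step $i$. At such a point $\nabla\Psi$ is $D_{\kappa_i}$ times a matrix of operator norm at most $K^{C_0}$. On $B_{R_0}$ it is $D_{\kappa_0}$ times a matrix of operator norm at most $M^{1/2}$, by Lemma~\ref{twist}. This proves \eqref{JJ}. Finally, $\kappa_iR_i\le L$.
\end{proof}

\subsection{Velocity and elastic perturbations}
For each string use an oriented orthonormal frame with $e_1=k_j$. Place a row of $\lfloor|\Gamma_j|/(2L)\rfloor$ adjacent balls of radius $L$, each with a diameter on $\Gamma_j$. For small $L$ the balls of different strings are disjoint. Choose $\varsigma_j\in C_c^\infty(I_j;[0,1])$ with $\varsigma_j=1$ on $I_j'$. In each ball of the $j$-th row, let $\Psi_t$ be the block of tension $a_j$ at parameter $\varsigma_j(t)$. Elsewhere let $\Psi_t$ be the identity. The new motion is defined by
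\[
X_t':=X_t\circ\Psi_t .
\]
Since $\Psi_t$ preserves volume, the density is unchanged. If $\partial_t\Psi_t=v(t,\Psi_t)$, then
\begin{equation}\label{new}
u'=u+w,\qquad w(t,X)=\nabla X\,v,\qquad F'(t,X)=\nabla X\,\cJ\,G(\Psi_t^{-1}).
\end{equation}
The field $\rho w$ is a sum of divergence-free fields supported in small balls, so $\int\rho w=0$. Hence $X'$ does define a motion.

Write $w=\sum_jw_j$ according to the strings. At a given time all blocks of one string are in the same step, with a common radius $R\in\{R_0,\dots,R_{\bar n}\}$. Since $\log K\lesssim\sigma$,
\begin{equation}\label{west}
|\nabla^iw_j|\lesssim\sigma R^{1-i}\quad(0\le i\le5),\qquad|\partial_tw_j|\lesssim\sigma,\qquad|\operatorname{supp}w_j(t)|\lesssim R^3/L .
\end{equation}
By interpolation and $R\le L$,
\begin{equation}\label{wn}
\|w\|_n\lesssim\sigma L^{3/n}+\sigma L\lesssim L^{1/(2n)} .
\end{equation}

\section{Elastic stress and velocity errors}\label{s4}
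\subsection{Upper bound for the elastic stress}
Outside the images of the balls, $\tau'=\tau$. Inside them we discard $-\tau:\mu_\psi\le0$. By \eqref{Lambda} and \eqref{new},
\[
\langle\tau'-\tau,\mu_\psi\rangle\le\Lambda\sum_{j:\,t\in I_j}\ \sum_{\text{balls }B\text{ of row }j}\ \int_B\cJ\cJ^{\rm T}:\tilde\mu_\psi\,dz .
\]
We insert \eqref{JJ}. The ellipsoid $D_\kappa B_R$ projects along $e_1$ onto a set of area $\pi R^2/\kappa$. It projects along $e_2$ or $e_3$ onto a set of area $\pi\kappa^{1/2}R^2$. By Lemma~\ref{mono}(c),
\begin{equation}\label{ell}
\int_{D_\kappa B_R}\kappa^2(\tilde\mu_\psi)_{11}\lesssim\kappa R^2,\qquad\int_{D_\kappa B_R}\kappa^{-1}\big((\tilde\mu_\psi)_{22}+(\tilde\mu_\psi)_{33}\big)\lesssim R^2 .
\end{equation}
So the terms with $i\ge1$ in \eqref{JJ} contribute $O(L^{-1/2}\kappa_iR_i^2)=O(L^{3/2})$ per ball. The transverse part of the first term contributes $O(MR_0^2)=O(L^3)$ per ball. There are $O(L^{-1})$ balls.

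It remains to bound the longitudinal part of the first term, which we sum over a whole row. The ellipsoids $D_{\kappa_0}B_{R_0}$ of row $j$ are disjoint. They lie in the cylinder with axis $\Gamma_j$ and radius $\kappa_0^{-1/2}R_0\le d_0$. By \eqref{par}, their total contribution is at most
\[
\Lambda M\kappa_0^2\cdot\pi\kappa_0^{-1}R_0^2\cdot\ell_j(t,\psi)\le a_j\ell_j(t,\psi).
\]
With \eqref{S1} we obtain $\langle\tau'-\tau,\mu_\psi\rangle\le\langle\Sigma,\mu_\psi\rangle+\eta/2+O(L^{1/2})$. This proves \eqref{Pa} for small $L$.

Taking $\psi=0$ shows that $\|F'\|_{C_tL^2_x}\lesssim1$. The balls have total volume $O(L^2)$, so $\|F'-F\|_{C_tL^1_x}\lesssim L$. Together with \eqref{wn}, this proves \eqref{Pc}.

\subsection{Lower bound for the elastic energy}
The integral of $\tr\tau$ over the images of the balls is $O(L^2)$. This proves \eqref{Pb} for $t\notin J$.

If $t\in I_j'$, the blocks of row $j$ are in their final state. On the image of a core $B_{R_0}$, Lemma~\ref{block} gives
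\[
\nabla X\,\cJ=K^{\bar n}(\nabla Xk_j)\otimes\nabla\Phi_1+O(K^{-\bar n/2}M^{1/2}),
\]
with $\nabla\Phi_1$ evaluated at the corresponding point of $B_1$. Also $K^{2\bar n}MR_0^3=2^{-\bar n}a_jL/(\pi\Lambda)$. By \eqref{Lambda} and Lemma~\ref{twist}, a ball $B$ of this row contributes to $\int\tr\tau'$ at least
\[
\frac{c_n'}{2\Lambda}K^{2\bar n}MR_0^3\min_B|\nabla Xk_j|^2-O(K^{-\bar n}MR_0^3)=\frac{c_n'a_j\,2L}{2^{\bar n+2}\pi\Lambda^2}\min_B|\nabla Xk_j|^2-O(L^7).
\]
The sum over the row is a Riemann sum for the integral over $\Gamma_j$, uniformly in $t$. By \eqref{S2}, \eqref{Pb} holds for small $L$ with $c_n=\min\{1/2,\ c_0c_n'/(2^{\bar n+2}\pi\Lambda^2)\}$.

\subsection{Velocity errors}
We have
\[
\cE_{\rm vel}=\rho(\partial_tw+u\cdot\nabla w+w\cdot\nabla u+w\cdot\nabla w)-\nu'\nabla\dv w+\nu(-\Delta)^\alpha w,
\]
and $\dv w=-w\cdot\nabla\log\rho$. By \eqref{west}, all terms but the last are $O(\sigma^2L^2)=o(1)$ in $L^1_x$.

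For the last term we use the following inequality, for $0\le\beta<2$ and $R>0$, where $\|\cdot\|$ is $\|\cdot\|_{L^1}$ or $\|\cdot\|_\sharp$:
\begin{equation}\label{interp}
\|(-\Delta)^\beta f\|\lesssim R^{-2\beta}\|f\|+R^{4-2\beta}\|\Delta^2f\| .
\end{equation}
To prove it for $\beta>0$, write $(-\Delta)^\beta f=c_\beta\int_0^\infty(1-e^{r\Delta})^2f\,r^{-1-\beta}dr$. The heat semigroup preserves $\cK$, so it contracts both norms. Hence $\|(1-e^{r\Delta})^2f\|\le\min\{4\|f\|,r^2\|\Delta^2f\|\}$. Now split the integral at $r=R^2$.

Since $\Delta f=\dv(2\sym\nabla f-(\dv f)\Id)$, we have $\|\Delta f\|_\flat\lesssim\|\nabla f\|_{L^1}$. By \eqref{interp} with $\beta=\alpha-1$,
\begin{equation}\label{flat}
\|(-\Delta)^\alpha f\|_\flat\lesssim R^{2-2\alpha}\|\nabla f\|_{L^1}+R^{6-2\alpha}\|\nabla^5f\|_{L^1}.
\end{equation}
For $f=w_j$ the right side is $O(\sigma R^{5-2\alpha}/L)=O(\sigma L^{4-2\alpha})=o(1)$. This proves the first part of \eqref{Pd}. The second part follows from the next lemma, because $n$ is admissible.

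\begin{lem}\label{visc}
If $\alpha<7/4$, then $\|(-\Delta)^\alpha w_j\|_\sharp\lesssim\sigma L+\sigma L^{7/2-2\alpha}$.
\end{lem}
\begin{proof}
During a twisting step $R\le L^4$. Then \eqref{west} and \eqref{interp} give $\|(-\Delta)^\alpha w_j\|_{L^1}\lesssim\sigma R^{4-2\alpha}/L\le\sigma L$.

During a stretching step the Lagrangian velocity of the row is $\curl b$. Here $b$ is supported in the balls of radius $R$, $b\cdot e_1=0$ and $|\nabla^ib|\lesssim\sigma R^{2-i}$. Define $B$ by $B(X)=\nabla X^{-\rm T}b$. Then $\rho w_j=\bar\rho\curl B$, so
\[
w_j=\curl(\bar\rho B/\rho)-\bar\rho\,\nabla\rho^{-1}\times B .
\]
Let $l\in\{0,2\}$. Applying $\Delta^l$ to the last term gives $O(\sigma R^{5-2l}/L)$ in $L^1$.

Put $f=\Delta^l(\bar\rho B/\rho)$ and $\tilde f=\nabla X^{\rm T}f(X)$. Then $|\tilde f|\lesssim\sigma R^{2-2l}$. The smooth field $\xi$ defined by $\xi(X)=\nabla Xe_1$ satisfies $\xi\cdot B=0$. By the Leibniz rule, the component $\tilde f_1=(\xi\cdot f)(X)$ therefore obeys the better bound $|\tilde f_1|\lesssim\sigma R^{3-2l}$. Viewing $f$ and $\psi$ as $1$-forms, the invariance of $\int f\wedge d\psi$ under diffeomorphisms gives
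\[
\langle\curl f,\psi\rangle=\sum_{i=1}^3\int\tilde f_i\,(\curl\tilde\psi)_i\,dz .
\]
In the $i$-th term apply the Cauchy--Schwarz inequality and Lemma~\ref{mono}(d) on each plane $z_i=\text{const}$. For $i=2,3$, the planes that meet the support have heights in an interval of length $2R$, and each section has area $O(R^2/L)$. For $i=1$, the heights fill a set of length $O(R/L)$, and each section has area $O(R^2)$. Therefore
\[
\|\Delta^lw_j\|_\sharp\lesssim\sigma R^{2-2l}\cdot R\cdot\frac R{L^{1/2}}+\sigma R^{3-2l}\cdot\frac RL\cdot R+\frac{\sigma R^{5-2l}}L\lesssim\sigma R^{4-2l}L^{-1/2}.
\]
By \eqref{interp}, $\|(-\Delta)^\alpha w_j\|_\sharp\lesssim\sigma R^{4-2\alpha}L^{-1/2}\le\sigma L^{7/2-2\alpha}$.
\end{proof}

Choosing $L$ small enough completes the proof of Proposition~\ref{tension}.

\section{Proof of main results}\label{s5}
\subsection{Proof of Theorem \ref{main}}\label{s:main}
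By Lemma~\ref{mono}(a), the given motion and $\delta$ form a subsolution. We take it as step $q=0$. Choose admissible $n_q\nearrow\infty$ with $3/n_0<1+2/p_0-s_0$, repeating each value so often that $\sum_qc_{n_q}=\infty$. As long as $\delta_q\not\equiv0$, apply Theorem~\ref{iter} with $n=n_q$ and
\[
J_q=\{\delta_q\ge\tfrac12\max\delta_q\},\qquad U_q=\{\delta_q>\tfrac14\max\delta_q\}.
\]
Given $\varepsilon'>0$, take $\eta_q\le\frac14\max\delta_q$ so small that
\begin{equation}\label{sum}
\|u_{q+1}-u_q\|_{n_i}+\|F_{q+1}-F_q\|_{C_tL^1_x}+\sup_t|\langle\rho F_i,F_{q+1}-F_q\rangle|\le2^{-q}\varepsilon'\qquad(i\le q).
\end{equation}
This is possible by \eqref{Pc}, since $F_0,\dots,F_q$ are bounded on $\overline{U_q}\times\T$. We have $\max\delta_{q+1}\le(1-c_{n_q}/4)\max\delta_q$, so $\delta_q\to0$ uniformly. Since $\int\rho|F_q|^2+\delta_q$ does not depend on $q$, for $r>q$ we get
\begin{equation}\label{cauchy}
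\int\rho|F_r-F_q|^2=\delta_q-\delta_r-2\sum_{i=q}^{r-1}\langle\rho F_q,F_{i+1}-F_i\rangle\le\delta_q+2^{2-q}\varepsilon' .
\end{equation}
Thus $F_q\to F$ in $C_tL^2_x$, and $u_q\to u$ in every norm $\|\cdot\|_n$. All terms of \eqref{sys} pass to the limit, and $\|\cE_q\|_*\le\delta_q\to0$. So $(\rho,u,F)$ is a finite-energy weak solution. Properties (i)--(iv) follow if $\varepsilon'$ is small.

For (v), formula \eqref{lag} gives $(\rho\det F_q)(X_q)=\bar\rho\det G$ and $F_q^{-1}(X_q)\nabla X_q=G^{-1}$. The two constraints thus say that $\bar\rho\det G=1$ and that the rows of $G^{-1}$ are closed $1$-forms. Hence they hold for every $q$. The first passes to the limit almost everywhere. The second passes to the limit because $F_q^{-1}=\rho\operatorname{adj}F_q$ converges in $C_tL^1_x$.\qed

\subsection{Proof of Theorem \ref{nonuniq}}\label{s:nonuniq}
We first find a motion with the given datum and $\cE(0)=0$. Define a smooth field $\dot u$ by
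\[
\rho_0(\dot u+u_0\cdot\nabla u_0)=\dv(\rho_0F_0F_0^{\rm T})-\nabla P(\rho_0)-\cL u_0 .
\]
Let $\hat X$ be the flow of $u_0+t\dot u$ starting from $X_0$. Put $X=\hat X+\beta(t)$, where $\beta(0)=\beta'(0)=0$ and $-\beta''$ is the mean of $\partial_t^2\hat X$. Then \eqref{lag} defines a motion $(\rho,\tilde u,\tilde F)$ with the given datum. The right side of the last display is mean-free, so $\beta''(0)=0$ and $\cE(0)=0$. Since $P\in C^2$, we have $\|\cE(t)\|_{L^1}\le Ct$.

(i) Apply Theorem~\ref{main} with $\delta(t)=50\|\cE(t)\|_{L^1}+\lambda t$, $\lambda>0$. The solutions have the given datum by (iv), and they are distinct by (iii).

(ii) The motion satisfies $\tilde E'+\langle\cL\tilde u,\tilde u\rangle=\langle\cE,\tilde u\rangle$. Choose $\kappa,T>0$, with $\kappa T$ as small as we wish, such that
\[
50\|\cE\|_{L^1}\le\kappa T,\qquad\langle\cE,\tilde u\rangle\le\kappa/4\qquad\text{on }[0,T].
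\]
In general we take $\kappa$ large and then $T$ small. If there is a smooth solution on $[0,T]$, we use it as the motion and take $\kappa$ small. Start from the subsolution with $\delta=\kappa(3T-2t)$.

\emph{First stage.} Apply Theorem~\ref{iter} repeatedly with $J=\{0\}$ and $U_q=[0,t_q)$. Choose $t_q\searrow0$ so that $\delta_q\le2\delta_q(0)$ on $U_q$. Choose $n_q$ as before, and $\eta_q\le2^{-q}$ so that \eqref{sum} holds. Then $\delta_q(0)\to0$. For $r>q$, the $r$-th and $q$-th iterates agree outside $U_q$, and $\delta_r\le2\delta_q(0)+2^{1-q}$ on $U_q$. By \eqref{sum} and \eqref{cauchy}, the iterates converge to some $(\rho,u_*,F_*,\delta_*)$ with the regularity in Theorem~\ref{main}(i). The function $\delta_*$ is continuous and $\delta_*(0)=0$. On $(0,T]$ the limit is a smooth subsolution with $\delta_*>0$. By \eqref{cauchy},
\[
\int\rho_0|F_*(0)-F_0|^2\le3\kappa T+4\varepsilon' .
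\]
So $(u_0',F_0'):=(u_*,F_*)(0)$ is within $\varepsilon$ of $(u_0,F_0)$ if $\kappa T$ and $\varepsilon'$ are small.

\emph{Second stage.} For $\lambda\in[0,1]$, run the iteration of Section~\ref{s:main} from $(\rho,u_*,F_*,\delta_*+\lambda\kappa t)$. Each step acts on a compact subset of $(0,T]$, where all fields are smooth, so that proof applies. We obtain solutions with datum $(\rho_0,u_0',F_0')$ and
\[
\int\rho|F|^2=\int\rho|\tilde F|^2+\kappa(3T-2t+\lambda t).
\]
They are pairwise distinct. Since $u-\tilde u=O(\varepsilon')$ in $C^1_tL^2_x\cap C_tH^\alpha_x$, their energy is $C^1$ and
\[
E'+\langle\cL u,u\rangle\le\kappa/4-\kappa/2+C\varepsilon'<0
\]
for small $\varepsilon'$.\qed

\subsection{Proof of Theorem \ref{rigid}}\label{s:rigid}
We need the following inequality, which is proved in Appendix~\ref{app}.

\begin{lem}\label{bilinear}
Let $0<\epsilon<1/2$, and let $\tau\in L^1(\T)$ be symmetric and positive semidefinite. Then
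\[
\|\dv\tau\|^2_{H^{-3/2-\epsilon}}\lesssim\|\tau\|_{L^1}^2+\|\dv\dv\tau\|_{H^{-2-\epsilon}}\|\tr\tau\|_{H^{-1-\epsilon}} .
\]
\end{lem}

Put $Y(t)=1+\|u(t)\|_{H^\alpha}$, so $Y\in L^2(0,T)$. Below, constants may depend on the solution but not on $t$, and $|x|$ is the distance to $0$ in $\T$.

\emph{Step 1: a potential bound.} Suppose $\alpha\le5/2$ and $0<\epsilon<1/2$. Since $\rho$ is smooth, $\dv u=-(\partial_t\rho+u\cdot\nabla\rho)/\rho$ satisfies $\|\dv u\|_{H^\alpha}\lesssim Y$. The divergence of the momentum equation reads, for almost every $t$,
\begin{equation}\label{divdiv}
\dv\dv\tau=-\partial_t^2\rho+\dv\dv(\rho u\otimes u)+\Delta P(\rho)+\big(\nu(-\Delta)^\alpha-\nu'\Delta\big)\dv u .
\end{equation}
Let $\varphi$ be periodic, equal to $|x|^{1+\epsilon}$ near $0$, and smooth elsewhere. Then $\varphi\in H^{5/2}$, $|\nabla^2\varphi|\lesssim|x|^{\epsilon-1}$ and $\nabla^2\varphi\ge(c|x|^{\epsilon-1}-C)\Id$. Also $\int|x-y|^{\epsilon-1}|u(y)|^2dy\lesssim\|u\|_{L^3}^2\lesssim Y$. Test \eqref{divdiv} with mollified translates of $\varphi$ and use Fatou's lemma. With $\omega:=\tr\tau+|u|^2$, this gives
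\begin{equation}\label{morrey}
\sup_x\int|x-y|^{\epsilon-1}\omega(y)\,dy\lesssim Y,\qquad\int\omega\lesssim1 .
\end{equation}

\emph{Step 2: (b) implies (a).} If $\alpha>2$, take $(s,p)=(\alpha,2)$. Let $7/4<\alpha\le2$. Fix $0<\epsilon<2\alpha-7/2$, and put $s=2\alpha-3/2-\epsilon>2$. The kernel of $(1-\Delta)^{-1-\epsilon}$ is $O(|x|^{2\epsilon-1})$, so \eqref{morrey} gives $\|\tr\tau\|^2_{H^{-1-\epsilon}}\lesssim Y$. By \eqref{divdiv}, $2\alpha-2\le\alpha$ and $H^\alpha\subset L^\infty$, we have $\|\dv\dv\tau\|_{H^{-2}}\lesssim Y$. Lemma~\ref{bilinear} now shows that $\dv\tau\in L^2_tH_x^{s-2\alpha}$.

The terms $\dv(\rho u\otimes u)$, $\nabla P(\rho)$, $\nabla\dv u$ and $u\,\partial_t\rho$ lie in $L^2_tH^{-1}_x$. Therefore
\[
\partial_tu+\nu\rho^{-1}(-\Delta)^\alpha u\in L^2_tH_x^{s-2\alpha},\qquad u(0)\in H^{1/2}\subset H^{s-\alpha}.
\]
This is a linear parabolic problem with a smooth positive coefficient. G\aa rding's inequality in $H^{s-\alpha}$ and the Galerkin method give a solution in $L^2_tH^s_x$. Solutions in $L^2_tH^\alpha_x$ are unique by the energy estimate. Hence $u\in L^2_tH^s_x$, which is (a) with $p=2$.

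\emph{Step 3: the elastic work is integrable.} Assume (a). By Sobolev embedding we may take $1<p<\infty$. Put $\cV=W^{s,p}\cap H^\alpha$. We claim that
\begin{equation}\label{work}
\int|\nabla v|\,\omega\lesssim Y\|v\|_{\cV}\qquad(v\in\cV).
\end{equation}
For $\alpha>5/2$ this follows from $H^\alpha\subset C^1$. Otherwise choose $\epsilon$ with $s-1>(2+\epsilon)/p$. Let $f_j$ be the Littlewood--Paley piece of $\nabla v$ at frequency $2^j$. Then $f_j=f_j*\kappa_j$ for a kernel with $\|\kappa_j\|_{L^1}\lesssim1$ and $|\kappa_j(x)|\lesssim2^{j(2+\epsilon)}|x|^{\epsilon-1}$. By H\"older's inequality and \eqref{morrey},
\[
\int|f_j|\,\omega\lesssim\Big(\int|f_j|^p\,(|\kappa_j|*\omega)\Big)^{1/p}\lesssim2^{j(2+\epsilon)/p}\,Y\,2^{-j(s-1)}\|v\|_{W^{s,p}} .
\]
Summing over $j$ proves \eqref{work}.

\emph{Step 4: energy equality.} By \eqref{work} and the momentum equation, $\sqrt\rho\,u\in L^2_t\cV$ and $\partial_t(\sqrt\rho\,u)\in L^2_t\cV^*$. The chain rule for the triple $\cV\subset L^2\subset\cV^*$ allows us to test with $u$:
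\[
\frac d{dt}\int\tfrac12\rho|u|^2+\langle\cL u,u\rangle=\int P(\rho)\dv u-\int\tau:\nabla u .
\]
We next use the DiPerna--Lions commutator lemma \cite[Lemma II.1]{DL}. It states that, for $u\in L^2_tH^1_x$, $f\in L^\infty_tL^2_x$ and a standard mollifier $\phi_r$, one has $(u\cdot\nabla f)*\phi_r-u\cdot\nabla(f*\phi_r)\to0$ in $L^1_{t,x}$. Suppose that such an $f$ is weakly continuous and solves $\partial_tf+u\cdot\nabla f=h$, with $(1+|f|)|h|\in L^1_{t,x}$. Renormalize with truncations of $|f|^2/2$ that have bounded gradient, and remove the truncation by dominated convergence. The result is
\begin{equation}\label{renorm}
\int\tfrac12\rho|f|^2\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int\rho f:h .
\end{equation}
By \eqref{sys}, $\partial_tF+u\cdot\nabla F=\nabla u\,F$. By \eqref{work}, $|\nabla u||F|^2\in L^1_{t,x}$. So \eqref{renorm} gives $\frac d{dt}\int\frac12\rho|F|^2=\int\tau:\nabla u$. Finally, $\frac d{dt}\int H(\rho)=-\int P(\rho)\dv u$. The three identities add up to \eqref{energy}.

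\emph{Step 5: uniqueness.} Let $(\hat\rho,\hat u,\hat F)$ be a smooth solution with the same datum. The differences $(r,v,f)=(\rho-\hat\rho,u-\hat u,F-\hat F)$ satisfy
\begin{align*}
&\partial_t(\rho v)+\dv(\rho v\otimes u)+\cL v+\nabla(P(\rho)-P(\hat\rho))=\dv(\rho fF^{\rm T})+O(|r|+|v|+|f|),\\
&\partial_tf+u\cdot\nabla f=\nabla v\,F+O(|v|+|f|),\qquad\partial_tr+\dv(r\hat u)=-\dv(\rho v).
\end{align*}
As in Step 4, we may test these equations with $v$, $\rho f$ and $r$. The two terms $\mp\int\rho fF^{\rm T}:\nabla v$ cancel. Thus $Z=\frac12\int(\rho|v|^2+\rho|f|^2+r^2)$ obeys
\[
Z'+\nu\|\nabla v\|_{L^2}^2\le CZ+CZ^{1/2}\|\nabla v\|_{L^2}.
\]
Since $Z(0)=0$, Gronwall's inequality gives $Z\equiv0$.\qed

\medskip
We can now justify Comment (ii). Suppose that a solution from Theorem~\ref{main} has $F\in L^1_tL^r_x$ with $r>2$. By interpolation, $F\in L^4_tL^{r_1}_x$ for some $r_1>2$. Then \eqref{work} holds with $Y=1+\|F\|_{L^{r_1}}^2$ and $\cV=W^{1,p}\cap H^\alpha$, for $p$ large. Step 4 gives \eqref{energy}.

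\subsection{Proof of Theorem \ref{beyond}}
Fix an admissible $n$ with $s<1+2/p-3/n$. For a motion put $\cD:=\int_0^T\|\cE\|_\flat\,dt$. We claim that there are $c,C>0$, depending only on $n$ and $\Lambda$, with the following property. For every motion and every $\eta>0$ there is a motion with the same datum, $\bar\rho$ and $G$, such that
\begin{equation}\label{claim}
\begin{gathered}
\cD'\le(1-c)\cD+\eta,\qquad\int_0^T\!\!\int\rho\big(|u'-u|^2+|F'-F|^2\big)\le C\cD+\eta,\\
\|\rho'-\rho\|_{C_tC^3_x}+\|u'-u\|_{L^\gamma_tW^{s,p}_x}+\|F'-F\|_{L^1_{t,x}}\le\eta .
\end{gathered}
\end{equation}
Iterating with small, geometrically decreasing $\eta$ makes $\cD$ decay geometrically. The densities converge and stay bounded below, and $u$ and $F$ converge in $L^2_{t,x}$. The limit is the required solution. Every smooth datum has a motion, by Section~\ref{s:nonuniq} with $\dot u=0$. Adding $t^2\phi(z)$ to $X$, with $\phi$ small and mean-free, gives infinitely many motions with that datum. Approximating each of them gives infinitely many solutions.

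It remains to prove \eqref{claim}. We write $o(1)$ for errors that our choices make arbitrarily small. By Lemma~\ref{dual}, $\cE=\dv(\Sigma^+-\Sigma^-)+o(1)$ in $C_tL^1_x$, where $\cD^\pm:=\int_0^T\!\int\tr\Sigma^\pm$ satisfy $\cD^++\cD^-\le\cD+o(1)$. By \eqref{pair}, $\|\dv\Sigma^\pm\|_\flat\le\int\tr\Sigma^\pm$. So it suffices to remove a fixed fraction of the larger of $\cD^\pm$.

\emph{Case 1: $\cD^+\ge\cD^-$.} Apply Proposition~\ref{tension} to $\Sigma^+$, with $U=(0,T]$ and $J=[t_0,T]$ for small $t_0$. The computation in the proof of Theorem~\ref{iter}, restricted to $\psi\in\cK_0$, gives $\cD'\le(1-c_n)\cD^++\cD^-+o(1)$. The other bounds follow from \eqref{Pc}, from \eqref{Pa} with $\psi=0$, and from
\[
\int\rho|F'-F|^2=\int\tr(\tau'-\tau)-2\langle\rho F,F'-F\rangle .
\]

\emph{Case 2: $\cD^->\cD^+$.} Here we use the convective stress. Take the strings of Lemma~\ref{strings} for $\Sigma^-$, with $J=U=[0,T]$. We choose three parameters in this order: a small period $\varpi$ that divides $|I_j'|$, a large number $\kappa$, and a large frequency $\lambda$.

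\emph{Temporal corrector.} Fix $\theta_0\in C_c^\infty(0,1)$ with $\int_0^1\theta_0=0$ and $\int_0^1\theta_0^2=1$, and put
\[
\theta(t)=\varpi^{1/2}\lambda^\alpha\sum_{l\ge0}\theta_0\big(\lambda^{2\alpha}(t-l\varpi)\big).
\]
Then $\theta^2$ has mean $1$ on each period. Define $\hat X=X+\xi$ by
\[
\partial_t^2\xi=(1-\theta^2)\,(\rho^{-1}\dv\Sigma^-)(X),\qquad\xi(0)=\partial_t\xi(0)=0 .
\]
The right side has spatial mean zero, and $|\int_0^t(1-\theta^2)|\le\varpi$. Integrating by parts in time, we get $\|\xi\|_{C^1_tC^i_x}\le C_i\varpi$ for every $i$. Also $\|\partial_t^2\xi\|_{L^1_tC^1_x}\le C$. These constants do not depend on $\varpi$ or $\lambda$. So $\hat X$ defines a motion $(\hat\rho,\hat u,\hat F)$ that is $O(\varpi)$-close to the given one in each $C_tC^i_x$. The inertial term of a motion is $\rho\,(\partial_t^2X)\circ X^{-1}$, and hence
\begin{equation}\label{hatE}
\hat\cE=\dv\Sigma^+-\theta^2\dv\Sigma^-+o(1)\quad\text{in }L^1_{t,x}.
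\end{equation}
By \eqref{pull} and the equicontinuity of $\cK_0$ in Lemma~\ref{mono}(b), the line integrals in \eqref{S1} and \eqref{S2} change by $o(1)$ when $X$ is replaced by $\hat X$, uniformly for $\psi\in\cK_0$. We now fix $\varpi$, and pull back test fields by $\hat X$.

\emph{Oscillations.} Put $r=\kappa^{-1}\lambda^{1-\alpha}$. Then $r\to0$ and $\lambda r\to\infty$ as $\lambda\to\infty$. In the frame of the $j$-th string, with $z^\perp=(z_2,z_3)$, define
\[
f_j=\Big(\frac{a_j}{\bar\rho}\Big)^{1/2}\frac{\chi_j(z_1)\,\chi(z^\perp/r)\sin(\lambda z_2)}{\lambda r},\qquad v_j=\curl(f_je_3),\qquad v=\theta\sum_j\mathbf 1_{I_j'}v_j .
\]
Here $\chi$ is smooth, supported in the unit disc, and $\int_{\R^2}\chi^2=1$. The cutoff $0\le\chi_j\le1$ is supported in $\Gamma_j$, and $\int_{\Gamma_j}\chi_j^2|\nabla Xk_j|^2\ge\frac34\int_{\Gamma_j}|\nabla Xk_j|^2$ for all $t$. Let $\Psi$ be the flow of $v$, put $X'=\hat X\circ\Psi$, and let $w=u'-\hat u$ be as in \eqref{new}. Then
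\[
\cE'-\hat\cE=\dv(\hat\rho\,w\otimes w)+\hat\rho(\partial_tw+\hat u\cdot\nabla w+w\cdot\nabla\hat u)+\cL w-\dv(\tau'-\hat\tau).
\]

We check that the last three terms are $o(1)$ for $\int_0^T\|\cdot\|_\flat\,dt$. With constants independent of $\kappa$ and $\lambda$,
\[
\|\theta\|_{L^1}\lesssim\lambda^{-\alpha},\qquad\|\theta'\|_{L^1}\lesssim\lambda^\alpha,\qquad\|\nabla^iv_j\|_{L^q}\lesssim\lambda^ir^{2/q-1}\quad(1\le q\le\infty).
\]
Outside the pulses of $\theta$, $\Psi$ is the identity. During them $|\nabla\Psi|\le\exp(C\lambda^{1-\alpha}/r)=e^{C\kappa}$, and their total duration tends to zero. So $F'-\hat F\to0$ in $L^2_{t,x}$ and $\tau'-\hat\tau\to0$ in $L^1_{t,x}$. By \eqref{flat} with $R=1/\lambda$, the term $\cL w$ contributes $O(\lambda^{-\alpha}\lambda^{2\alpha-1}r)=O(1/\kappa)$. The transport term, paired with $\psi\in\cK_0$, equals $\bar\rho\int\partial_tv\cdot\tilde\psi\,dz+O(\|v\|_{L^1_x})$. Both $\tilde\psi$ and $\sym\nabla\tilde\psi$ are bounded, so
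\[
\int v_j\cdot\tilde\psi=-\int f_j(\partial_2\tilde\psi_1+\partial_1\tilde\psi_2)-2\int\partial_1f_j\,\tilde\psi_2=O(r/\lambda).
\]
Hence this term also contributes $O(\lambda^{\alpha-1}r)=O(1/\kappa)$.

For the main term, note that
\[
v_j=(a_j/\bar\rho)^{1/2}r^{-1}\chi_j\,\chi(z^\perp/r)\cos(\lambda z_2)\,k_j+O(1/(\lambda r))\quad\text{in }L^2 .
\]
Since $\tilde\mu_\psi$ is bounded for $\psi\in\cK_0$, \eqref{S1} and \eqref{S2} give
\[
\langle\hat\rho\,w\otimes w,\mu_\psi\rangle\le\theta^2\big(\langle\Sigma^-,\mu_\psi\rangle+o(1)\big),\qquad\int\hat\rho|w|^2\ge\theta^2\Big(\frac{c_0}4\int\tr\Sigma^--o(1)\Big).
\]
By \eqref{pair},
\[
\|\dv(\theta^2\Sigma^--\hat\rho\,w\otimes w)\|_\flat\le\theta^2\Big(\big(1-\tfrac{c_0}4\big)\int\tr\Sigma^-+o(1)\Big).
\]
Now $\int_0^T\theta^2\int\tr\Sigma^-=\cD^-+O(\varpi)$. With \eqref{hatE} we obtain $\cD'\le\cD^++(1-c_0/4)\cD^-+o(1)$. Taking $\psi=0$ above gives $\int_0^T\!\int\hat\rho|w|^2\le\cD^-+o(1)$. Finally, by \eqref{rangeA},
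\[
\|w\|_{L^\gamma_tW^{s,p}_x}\le C_\kappa\,\lambda^{s+2\alpha-1-\frac{2\alpha}\gamma-\frac{2\alpha-2}p}\to0 .
\]
This proves \eqref{claim}.\qed

\appendix
\section{Proof of Lemma \ref{bilinear}}\label{app}
By mollification we may assume that $\tau$ is smooth. Let $\varphi$ be even and periodic, equal to $|x|^{2\epsilon}$ near $0$, and smooth elsewhere. Away from the origin, the Fourier transform of $|x|^{2\epsilon}$ on $\R^3$ is a negative multiple of $|\xi|^{-3-2\epsilon}$. Hence $\hat\varphi(\xi)=-c|\xi|^{-3-2\epsilon}+O(|\xi|^{-10})$ with $c>0$. Put $W=\nabla^2\varphi$ and
\[
Q:=\iint W_{ij}(x-y)\big(\tau_{ij}(x)\tr\tau(y)-\tau_{il}(x)\tau_{jl}(y)\big)\,dx\,dy .
\]
By Parseval's identity and $|\hat\tau|\lesssim\|\tau\|_{L^1}$, there is $c'>0$ with
\begin{equation}\label{Q}
Q=c'\sum_{\xi\ne0}|\xi|^{-3-2\epsilon}\Big(\operatorname{Re}\big[(\xi\cdot\hat\tau\xi)\,\overline{\tr\hat\tau}\big]-|\hat\tau\xi|^2\Big)+O(\|\tau\|^2_{L^1}).
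\end{equation}

We claim that $Q\ge-C\|\tau\|_{L^1}^2$. Since $W$ is even, we may symmetrize the integrand in $x$ and $y$. Away from the diagonal $W$ is bounded, so it suffices to show that the symmetrized integrand is nonnegative near the diagonal. There $W(x-y)$ is a positive multiple of $\Id-(2-2\epsilon)\,e\otimes e$, with $e=(x-y)/|x-y|$. By bilinearity and the spectral theorem, we may take $\tau(x)=a\otimes a$ and $\tau(y)=b\otimes b$. The symmetrized integrand is then
\[
\tfrac12W(a,a)|b|^2+\tfrac12W(b,b)|a|^2-(a\cdot Wb)(a\cdot b).
\]
Up to a positive factor, this equals
\[
|a\times b|^2-(1-\epsilon)\,|(e\cdot a)b-(e\cdot b)a|^2=|a\times b|^2-(1-\epsilon)\,|e\times(a\times b)|^2\ge0 .
\]
The claim follows. Combining it with \eqref{Q} and the Cauchy--Schwarz inequality proves the lemma.\qed

\end{document}
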